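\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\ZCY}{Z_{\mathrm{CY}}}
\newcommand{\ZTV}{Z_{\mathrm{TV}}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
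\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title{Factorization Homology of Surfaces for Premodular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirillov and Tham proved that, for a modular category $\cA$, the Crane--Yetter category
$\ZCY(\Sigma)\simeq\int_\Sigma\cA$ of a surface does not depend on the genus.
We compute this category for every premodular $\cA$ and every surface.
The answer is a Frobenius--Mednykh type formula over the finite supergroup of the M\"uger center.
It shows that genus independence characterizes modular categories, and that closed surfaces
can detect the obstruction to a minimal modular extension.
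It also gives a counterexample to a factorization conjecture of B\"arenz and Barrett.
\end{abstract}
\maketitle

\section{Introduction}

Factorization homology \cite{AF15} attaches a linear category $\int_\Sigma\cA$ to an oriented
surface $\Sigma$ and a ribbon category $\cA$; these categories were studied by Ben-Zvi, Brochier
and Jordan \cite{BBJ1,BBJ2}. For premodular $\cA$, Kirillov and Tham \cite{KT} prove two main
results. The first is that the category $\ZCY(\Sigma)$ of boundary values of Crane--Yetter theory
satisfies excision, and so equals $\int_\Sigma\cA$. This was found independently by Cooke
\cite{Coo19}, and has since been extended beyond the semisimple case \cite{BH24,RST}.
The second is a computation: if $\cA$ is \emph{modular} and $\Sigma_{g,b}$ is the connected
surface of genus $g$ with $b$ boundary circles, then $\ZCY(\Sigma_{g,b})\simeq\cA^{\boxtimes b}$
\cite[Theorem 9.7, Remark 9.8]{KT}.

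Our goal is to remove the word ``modular'' from the second result. The category
$\ZCY(\Sigma_{g,b})$ is finite semisimple, so it is determined by the number
\[
r_\cA(g,b)=|\Irr\ZCY(\Sigma_{g,b})|.
\]
Write the M\"uger center of $\cA$ as $\Rep(G,z)$. We prove that for all $g,b\ge0$
\begin{equation}\label{e:main}
r_\cA(g,b)=\sum_{[x,y]}\ \sum_{\pi}
\left(\frac{\sqrt{|G_{x,y}|\,|K_{x,y}|}}{\dim\pi}\right)^{2g-2+b}[V_{x,y}:\pi]^{\,b}.
\end{equation}
Here $[x,y]$ runs over conjugacy classes of commuting pairs in $G$, and $G_{x,y}$ is the
centralizer of the pair. The group $K_{x,y}$ is either $G_{x,y}$ or a complement to
$\langle z\rangle$ in it, and it carries a 2-cocycle $\beta_{x,y}$ and a
$\beta_{x,y}$-representation $V_{x,y}$. The inner sum is over the irreducible
$\beta_{x,y}$-representations of $K_{x,y}$. All these data are constructed from $\cA$ and do not
depend on the surface.

Several earlier works go beyond the computation in \cite{KT}. Brochier, Jordan, Safronov and Snyder
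\cite{BJSS} show that nondegenerate finite braided categories are Morita invertible; this drops
semisimplicity but keeps nondegeneracy. For premodular $\cA$, Guu \cite{Guu21} presents
$\ZCY(\Sigma_{g,b})$, $b\ge1$, as a category of objects with several half-braidings, and Tham
\cite{Tha20} presents $\ZCY(T^2)$ as an iterated center. Kinnear \cite{Kin24} and D\'ecoppet
\cite{Dec25} prove invertibility relative to the M\"uger center, which in the Tannakian case gives
an invertible sheaf of categories on the stack of $G$-bundles. These results do not count the
simple objects, and to our knowledge no formula for $r_\cA(g,b)$ with general $\cA$ has appeared.

The shape of the answer is suggested by the classification of $(3+1)$-dimensional topological
orders \cite{LKW18,LW19,JF22} and of centers of fusion 2-categories \cite{KTZ20,Dec22}, according
to which Crane--Yetter theory should be a twisted finite gauge theory up to an invertible factor.
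Lattice examples of such twisting were given in \cite{WC17}. The idea of reducing along a circle
and sorting by holonomy is also taken from this literature. Our proofs use skein theory and fusion
categories, and do not rely on these classifications or on the cobordism hypothesis.

The main results are Theorem~\ref{t:main}, which proves \eqref{e:main}, and
Theorem~\ref{t:tannakian}, which identifies all the data when $z=1$. In that case $\cA$ is the
equivariantization of a nondegenerate category $\cB$, and $\beta_{x,y}$ is the double slant product
of the Etingof--Nikshych--Ostrik obstruction $\omega\in H^4(G,\kk^\times)$. It follows that
$r_\cA(g,0)$ is the $\omega$-twisted Dijkgraaf--Witten invariant of $\Sigma_{g,0}\times T^2$.
We draw three consequences.
\begin{enumerate}
\item If $\cA$ is not modular, then $r_\cA(g,b)$ is strictly increasing in $g$ for every $b$
(Corollary~\ref{c:genus}).
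\item We have $r_\cA(g,0)\le|\Hom(\pi_1(\Sigma_{g,0}\times T^2),G)|/|G|$, with equality if $\cA$
has a minimal modular extension (Corollary~\ref{c:bound}).
\item The inequality can be strict. This disproves \cite[Conjecture 8.1]{BB18}
(Corollary~\ref{c:BB}), which was recently confirmed for cyclic pointed categories in
\cite{Bre26} and is listed there as open in general.
\end{enumerate}

\subsection*{Notation and conventions}
The field $\kk$ is algebraically closed of characteristic $0$, and we identify its algebraic numbers
with those of $\mathbb{C}$. We follow \cite{EGNO} for fusion categories and \cite{KT} for skeins.
We often write $XY$ for $X\otimes Y$ and $1$ for an identity morphism, and we put $0^0=1$.

Throughout, $\cA$ is premodular, with braiding $c$, simple objects $X_i$, dimensions $d_i$ and
$S$-matrix $S_{XY}=\tr(c_{Y,X}c_{X,Y})$. The centralizer of a fusion subcategory $\cS$ is denoted
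$\cS'$. By \cite{Del02}, the M\"uger center $\cE=\cA'$ is $\Rep(G,z)$, where $G$ is a finite group
and $z$ is a central element with $z^2=1$ which gives the parity.

The centralizer of $x\in G$ is $G_x$. For a normalized $n$-cocycle $\alpha$ on $G$, the slant product
\[
\iota_x\alpha(s_1,\dots,s_{n-1})=\prod_{j=0}^{n-1}\alpha(s_1,\dots,s_j,x,s_{j+1},\dots,s_{n-1})^{(-1)^j}
\]
is a cocycle on $G_x$. A $\beta$-representation is a finite-dimensional projective representation,
possibly zero, with $\rho(st)=\beta(s,t)\rho(s)\rho(t)$.

\subsection*{Note}
For $z\neq1$ the data in \eqref{e:main} are obtained from an explicit multifusion category. We do not
express them through a single cohomology class, as we do for $z=1$.

\section{Overview of known results}\label{s:overview}

In this section we collect the results that are used without proof. We write $\Sk(M;\VV)$ for the
$\cA$-skein module of a 3-manifold $M$ with boundary value $\VV$. For a spherical fusion category
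$\cD$, we write $\ZTV^\cD$ for its stringnet spaces and categories of boundary values. Boundary values
may be taken in the Karoubi envelope.

\begin{theorem}[{\cite[Sections 3, 6, 7]{KT}}]\label{t:KT}
The categories $\ZCY(\Sigma)$ are finite semisimple. Stacking and bending of skeins make
$\cC=\ZCY(S^1\times(0,1))$ a pivotal multifusion category. The forgetful functor
$F\colon\cZ(\cC)\to\cC$ has a two-sided adjoint $I$, with
\[
FI(W)=\bigoplus_{V\in\Irr\cC}VWV^*.
\]
There is an equivalence $\ZCY(T^2)\simeq\cZ(\cC)$ under which the inclusion of the annulus induces $I$.
\end{theorem}

\begin{theorem}[{\cite{Wal06}, \cite[Theorem 3.1]{RST}}]\label{t:gluing}
Let $M'$ be obtained by cutting $M$ along a properly embedded surface $N$. Then gluing gives an isomorphism
\[
\int^{W\in\ZCY(N)}\Sk(M';\VV,W^*,W)\cong\Sk(M;\VV).
\]
The same holds for stringnet spaces of surfaces cut along arcs or circles.
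\end{theorem}

By semisimplicity, these coends are direct sums over simple objects.

\begin{theorem}[\cite{Kir11,Bal10,TV17}]\label{t:TV}
If $\cD$ is spherical fusion and $H=\bigoplus_{X\in\Irr\cZ(\cD)}XX^*$, then
$\dim\ZTV^\cD(\Sigma_{g,0})=\dim\Hom_{\cZ(\cD)}(\one,H^{\otimes g})$.
\end{theorem}

We also need the following standard algebraic facts.
\begin{enumerate}
\item[(A)] Let $\cK$ be an indecomposable multifusion category, with $\one=\bigoplus\one_\chi$ and
$\cK_{\chi\psi}=\one_\chi\cK\one_\psi$. Then $X\mapsto\one_\chi X$ is a braided equivalence
$\cZ(\cK)\simeq\cZ(\cK_{\chi\chi})$ \cite[Theorem 2.5.1]{KZ18}. If $\cK$ is pivotal, then
$\sum_{V\in\Irr\cK_{\chi\psi}}d^L_Vd^R_V$ does not depend on $\chi,\psi$ \cite[Proposition 2.17]{ENO05}.
\item[(B)] If $\cN$ is an indecomposable $\cK$-module category, then $\cK^*=\End_\cK(\cN)$ is fusion
and $\cK\simeq\End_{\cK^*}(\cN)$. Both $\cZ(\cK)$ and $\cZ(\cK^*)$ are the monoidal category of
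endofunctors of $\cN$ commuting with the two actions. In particular
$\FPdim\cK^*=\FPdim\cK_{\chi\chi}$ \cite[Sections 7.12, 7.16, 9.3]{EGNO}.
\item[(C)] For a fusion subcategory $\cS$ of a nondegenerate braided fusion category $\cM$, we have
$\dim\cS\cdot\dim\cS'=\dim\cM$, and likewise for $\FPdim$ \cite[Section 3]{DGNO}. A fusion category with
integer $\FPdim$ has a spherical structure whose dimensions are the Frobenius--Perron ones
\cite[Propositions 8.23, 8.24]{ENO05}; we call it the positive one.
\item[(D)] For a 2-cocycle $\beta$ on a finite group $K$, summing over irreducible
$\beta$-representations gives \cite{Tur07}
\[
\sum_\pi\Bigl(\frac{|K|}{\dim\pi}\Bigr)^{2g-2}
=\frac1{|K|}\sum_{\rho\colon\pi_1(\Sigma_{g,0})\to K}\langle\rho^*\beta,[\Sigma_{g,0}]\rangle .
\]
\end{enumerate}

\section{The Annular Category}\label{s:annulus}

In this section we split $\cC$ into indecomposable summands, called blocks, and describe the center
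of each block (Theorem~\ref{t:blocks}).

\subsection{An algebraic model}
By \cite[Example 8.2]{KT}, $\cC$ is the Karoubi envelope of the category which has the same objects as
$\cA$ and morphisms
\begin{equation}\label{e:hom}
\Hom_\cC(X,Y)=\int^{U\in\cA}\Hom_\cA(UX,YU)=\bigoplus_i\Hom_\cA(X_iX,YX_i).
\end{equation}
Write $[U,\varphi]$ for the class of $\varphi\colon UX\to YU$. Composition and stacking are given by
\begin{align*}
[V,\psi]\circ[U,\varphi]&=[VU,(\psi\otimes1_U)(1_V\otimes\varphi)],\\
[U,\varphi]\otimes\id_Z&=[U,(1_Y\otimes c_{U,Z})(\varphi\otimes1_Z)],\\
\id_Z\otimes[U,\varphi]&=[U,(1_Z\otimes\varphi)(c_{Z,U}^{-1}\otimes1_X)].
\end{align*}
The functor $J\colon\cA\to\cC$, $f\mapsto[\one,f]$, is monoidal, pivotal and dominant. The algebra
$\End_\cC(\one)$ is the Grothendieck algebra of $\cA$, with basis $[X_i]=[X_i,\id]$. Let
$\tau\colon\End_\cC(\one)\to\kk$ be the coefficient of $[\one]$.

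We write $\cC(\cA)$ when the input category varies. For a fusion subcategory $\cS\subset\cA$, the
monoidal functor $\cC(\cS)\to\cC(\cA)$ is the inclusion of the summands of \eqref{e:hom} with $X_i\in\cS$.

The first lemma is a concrete case of the relation between $\cC$-modules and braided module categories
found in \cite{BBJ2}. For $\xi\colon UM\to UM'$, let $\tr_U\xi\colon M\to M'$ be obtained by closing the
$U$ strand on the left, using the duality morphisms of $\cA$.

\begin{lemma}\label{l:module}
Let $\cN$ be an $\cA$-bimodule category with natural isomorphisms $c_{U,M}\colon UM\to MU$ and
$\kappa_{M,U}\colon MU\to UM$, for $U\in\cA$ and $M\in\cN$. Suppose both are multiplicative in $U$,
and that for $Z\in\cA$
\[
c_{U,ZM}=(1\otimes c_{U,M})(c_{U,Z}\otimes1),\qquad
\kappa_{ZM,U}=(c_{Z,U}\otimes1)(1\otimes\kappa_{M,U}).
\]
Then the left action of $\cA$ extends to an action of $\cC$, given by
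\begin{equation}\label{e:action}
[U,\varphi]_M=\tr_U\bigl(\kappa_{YM,U}(1_Y\otimes c_{U,M})(\varphi\otimes1_M)\bigr)\colon XM\to YM .
\end{equation}
\end{lemma}
\begin{proof}
For $\psi\colon UM\to M'U$ put $R(\psi)=\tr_U(\kappa_{M',U}\psi)$. This respects the coend relation,
because $\kappa$ is natural in $U$ and the trace is cyclic. For $\psi'\colon VM'\to M''V$,
multiplicativity and naturality of $\kappa$ give
\[
R\bigl((\psi'\otimes1)(1\otimes\psi)\bigr)=\tr_U\bigl(\kappa_{M'',U}(R(\psi')\otimes1)\psi\bigr)=R(\psi')R(\psi).
\]
Since $c_{U,M}$ is multiplicative, \eqref{e:action} respects composition.

Let $f=[U,\varphi]$, and write \eqref{e:action} as $f_M=\tr_U\xi$. The first displayed hypothesis gives
$(f\otimes\id_Z)_M=f_{ZM}$. The second gives
\[
(\id_Z\otimes f)_M=\tr_U\bigl((c_{Z,U}\otimes1)(1_Z\otimes\xi)(c_{Z,U}^{-1}\otimes1)\bigr).
\]
Here the $Z$ strand passes over the whole $U$ loop, so this equals $1_Z\otimes f_M$.
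\end{proof}

Taking $\cN=\cA$ and $\kappa=c$ gives an indecomposable $\cC$-module category, the \emph{disk module}.
On it, $[U]$ acts on a simple object $X$ by the scalar $S_{UX}/d_X$.

\subsection{Transparent objects}
Let $\cZ_{\cC(\cS)}(\cC)$ be the monoidal category of objects of $\cC$ equipped with a half-braiding
against $\cC(\cS)$.

\begin{lemma}\label{l:commutant}
For a fusion subcategory $\cS\subset\cA$, the isomorphisms $\sigma_{Y,X}=J(c_{Y,X})$, with $Y\in\cS'$ and
$X\in\cS$, define a fully faithful monoidal functor $\cC(\cS')\to\cZ_{\cC(\cS)}(\cC)$.
\end{lemma}
\begin{proof}
Let $\psi\colon VX\to X'V$ be a morphism in $\cS$. By naturality of the braiding,
\begin{align*}
\sigma_{Y,X'}\circ(\id_Y\otimes[V,\psi])&=[V,(1\otimes c_{Y,V}^{-1})(\psi\otimes1)(1\otimes c_{Y,X})],\\
([V,\psi]\otimes\id_Y)\circ\sigma_{Y,X}&=[V,(1\otimes c_{V,Y})(\psi\otimes1)(1\otimes c_{Y,X})].
\end{align*}
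These agree since $Y$ centralizes $V$. So $\sigma_{Y,-}$ is a half-braiding against $\cC(\cS)$.

Now let $Y,Y'\in\cS'$ and $f=\sum_i[X_i,\varphi_i]\in\Hom_\cC(Y,Y')$. In the same way,
\[
\sigma_{Y',X}(f\otimes\id_X)-(\id_X\otimes f)\sigma_{Y,X}
=\sum_i\bigl[X_i,(1_X\otimes\varphi_i)\bigl((c_{X_i,X}-c_{X,X_i}^{-1})\otimes1_Y\bigr)(1\otimes c_{Y,X})\bigr].
\]
By \eqref{e:hom}, this vanishes only if each term does. If $\varphi_i\ne0$, its mate
$X_i\to Y'X_iY^*$ is a monomorphism, as $X_i$ is simple. The $i$-th term then vanishes exactly when
$c_{X_i,X}=c_{X,X_i}^{-1}$. Hence $f$ commutes with the half-braidings if and only if $\varphi_i=0$
for all $X_i\notin\cS'$.
\end{proof}

In particular, $\cC(\cE)$ is symmetric with symmetry $J(c)$, and it is a full braided subcategory of
$\cZ(\cC)$. Its structure is known \cite{Was20,Tha20}; we need it in the following form.

\begin{lemma}\label{l:symmetric}
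There is a symmetric monoidal equivalence $\cC(\cE)\simeq\bigoplus_{[x]}\Rep(G_x,z)$, the sum being over
conjugacy classes of $G$. Its component $\Phi_x$ is restriction on objects, and sends $[U]$ to
$\tr_U(x_U)$, where $x_U$ is the action of $x$ on $U$. The idempotent $p_x\in\End(\one)$ of this
component satisfies $\tau(p_x)=1/|G_x|$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:module} to $\cE$, with $\cN=\Rep(G_x,z)$ and $\kappa_{M,U}=(x_U\otimes1)c_{M,U}$.
By symmetry, $f_M=f_\one\otimes1_M$. So we obtain a symmetric monoidal functor
\[
\Phi_x[U,\varphi]=\tr_U\bigl((x_U\otimes1)c_{Y,U}\varphi\bigr).
\]
For simple $U$, $\tr_U$ is a nonzero multiple of the ordinary partial trace. The Peter--Weyl theorem
then shows that the $\Phi_x$ together give a bijection
\[
\Bigl(\bigoplus_{U\in\Irr\cE}\End_\kk(U)\otimes\Hom_\kk(X,Y)\Bigr)^G\to
\bigl(\kk^G\otimes\Hom_\kk(X,Y)\bigr)^G=\bigoplus_{[x]}\Hom_{G_x}(X,Y).
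\]
Every representation of $G_x$ is a summand of a restricted one, so this is an equivalence on Karoubi
envelopes. Finally, $\tau(a)=|G|^{-1}\sum_{x\in G}\Phi_x(a)$ by orthogonality of characters, which gives
$\tau(p_x)$.
\end{proof}

\subsection{Blocks}
Let $e_\chi$ be the primitive idempotents of $\End_\cC(\one)$, and $\one_\chi$ their images. There are
$|\Irr\cA|$ of them. Put $\cD_\chi=\cC_{\chi\chi}$ and $\cC_x=p_x\cC$. We say that $\chi$ lies over $x$
if $e_\chi p_x=e_\chi$.

\begin{theorem}\label{t:blocks}\leavevmode
\begin{enumerate}
\item The blocks of $\cC$ are the categories $\cC_x$, one for each conjugacy class of $G$.
\item If $\chi$ lies over $x$, then $\cD_\chi$ is spherical, and $\dim\cD_\chi=\FPdim\cD_\chi=|G_x|$.
\item The nondegenerate category $\cM_x=\cZ(\cC_x)$ contains $\Rep(G_x,z)$ as a fusion subcategory equal
to its own centralizer.
\end{enumerate}
In particular, $\ZCY(T^2)\simeq\bigoplus_{[x]}\cM_x$ is a sum of minimal modular extensions of the
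categories $\Rep(G_x,z)$.
\end{theorem}

The count in (1) agrees with the count of components of the 2-categorical center in \cite[Section 2]{JFR}.

\begin{proof}
Blocks correspond to primitive idempotents of $\End_{\cZ(\cC)}(\one)$. So Lemmas~\ref{l:commutant} and
\ref{l:symmetric} give (1), and also a full braided embedding $\Rep(G_x,z)\subset\cM_x$.

Put $t_\chi=\tau(e_\chi)$. The form $\tau(aa')$ has dual bases $[X_i]$ and $[X_i^*]$, so $t_\chi\neq0$.
Let $f=\sum[X_i,\varphi_i]$ be an endomorphism of $J(X)$, and let $\varphi_0$ be its component at $\one$.
Closing the $X$ strand on either side turns $[X_i,\varphi_i]$ into a multiple of $[X_i]$. As $\cA$ is
spherical,
\[
\tau(\tr^Lf)=\tr_\cA(\varphi_0)=\tau(\tr^Rf).
\]
Denote this number by $\Tr f$. Passing to direct summands, for simple $V\in\cC_{\chi\psi}$ we get
\begin{equation}\label{e:LR}
\Tr(\id_V)=t_\chi d_V^L=t_\psi d_V^R .
\end{equation}
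With $\chi=\psi$, this shows that $\cD_\chi$ is spherical.

By \cite[Theorem 3.10 and its proof]{KT}, there is an equivalence of linear categories
$\cC\simeq\cZ(\cA)$ taking $J$ to induction. Under it, an object $V=(Y,\gamma)$ is the image of the
idempotent $(\dim\cA)^{-1}\sum_id_i[X_i,\gamma_{X_i}]$ on $J(Y)$. Thus $\Tr(\id_V)=\dim Y/\dim\cA$, and by
adjunction
\[
\sum_id_i\,[J(X_i):V]=\dim Y=\dim\cA\cdot\Tr(\id_V).
\]
On the other hand, the left dimension of $J(X_i)$ is $d_i\,\id_\one$. Take its $\chi$-component, multiply
by $d_i$, and sum over $i$. By \eqref{e:LR} and (A), the result is
\[
\dim\cA=\dim\cA\sum_{\psi\text{ over }x}\ \sum_{V\in\Irr\cC_{\chi\psi}}t_\psi\,d_V^Rd_V^L
=\dim\cA\cdot\tau(p_x)\dim\cD_\chi .
\]
Hence $\dim\cD_\chi=|G_x|$.

By (A), $\cM_x\simeq\cZ(\cD_\chi)$ is nondegenerate of dimension $|G_x|^2$. By (C), the centralizer of
$\Rep(G_x,z)$ has dimension $|G_x|$. It contains $\Rep(G_x,z)$, so the two are equal. Using (C) again,
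$\FPdim\cM_x=|G_x|^2$, and therefore $\FPdim\cD_\chi=|G_x|$.
\end{proof}

From now on $\cM_x$ carries its positive spherical structure. For $X\in\Irr\cM_x$ we put
\[
d_X=\FPdim X,\qquad n_X=\dim\Hom_\cC(FX,\one).
\]

\section{Reduction Along a Circle}\label{s:reduction}

In this section we express $r_\cA(g,b)$ through the categories $\cM_x$. Cutting $S^1\times\Sigma$ along
$\Sigma$, Theorem~\ref{t:gluing} gives
\begin{equation}\label{e:rank}
r_\cA(g,b)=\dim\Sk(S^1\times\Sigma_{g,b}).
\end{equation}
We compute the right side by cutting the surface instead. The starting point is the identification
\begin{equation}\label{e:disk}
\Sk(S^1\times D^2;V_1,\dots,V_m)=\Hom_\cC(\one,V_1\cdots V_m),
\end{equation}
where $V_j\in\cC$ is placed over the $j$-th of $m$ consecutive arcs of $\partial D^2$. It holds by the
definition of stacking. Define objects of $\cZ(\cC)$ by
\[
H=\bigoplus_{X\in\Irr\cZ(\cC)}XX^*,\qquad L=I(\one)=\bigoplus_{X\in\Irr\cZ(\cC)}n_XX .
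\]

\begin{proposition}\label{p:hom}
For all $g,b\geq0$ we have $r_\cA(g,b)=\dim\Hom_{\cZ(\cC)}(\one,H^{\otimes g}L^{\otimes b})$.
\end{proposition}
\begin{proof}
Suppose first that $b\ge1$. Cut $\Sigma_{g,b}$ into a disk along the standard $2g+b-1$ arcs.
Theorem~\ref{t:gluing}, \eqref{e:rank} and \eqref{e:disk} give
\[
r_\cA(g,b)=\dim\Hom_\cC(\one,P^{\otimes g}Q^{\otimes(b-1)}),\qquad
P=\bigoplus_{V,W\in\Irr\cC}VWV^*W^*,\quad Q=\bigoplus_{V\in\Irr\cC}VV^*.
\]
By Theorem~\ref{t:KT}, $Q\cong F(L)$ and
\[
P\cong\bigoplus_WFI(W)W^*\cong\bigoplus_{X,W}[FX:W]\,F(X)W^*\cong F(H).
\]
Since $L^*\cong L$, the claim follows by adjunction.

For $b=0$ we compare skeins with stringnets. Fix $\chi$, and let $\Gamma$ be a $\cD_\chi$-colored graph on
a surface $\Sigma$. Recall that an object of $\cC$ is a configuration in the annulus together with an
idempotent skein. Thicken the edges of $\Gamma$ to bands and its vertices to disks, and build a skein in
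$S^1\times\Sigma$ as follows:
\begin{itemize}
\item over each band, put the idempotent of its color;
\item over each disk, put the skein that corresponds to the vertex label under \eqref{e:disk};
\item over one point of each complementary region, put the fiber $S^1$ colored by $e_\chi$.
\end{itemize}
Further fibers colored by $e_\chi$ may be added freely, since $e_\chi$ is idempotent and acts as the
identity on both sides of any object of $\cD_\chi$. Composition, tensor product and duality in $\cC$ are
given by gluing, stacking and bending. Hence the part of the skein over any disk in $\Sigma$ represents the
evaluation of $\Gamma$ in that disk, and null graphs go to zero. We obtain maps
\[
\Theta_\chi\colon\ZTV^{\cD_\chi}(\Sigma;\VV)\to\Sk(S^1\times\Sigma;\Theta_\chi\VV)
\]
compatible with gluing. The boundary value $\Theta_\chi\VV$ carries $\one_\chi$ over each component of the
complement of the marked points in $\partial\Sigma$.

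\emph{Step 1. If $\Sigma$ is connected with nonempty boundary, then $\Theta_\chi$ is bijective.}
For a disk this is \eqref{e:disk}. In general, cut $\Sigma$ into a disk along arcs and apply
Theorem~\ref{t:gluing} to both sides. On the left the arcs are labeled by simple objects $W_j\in\cD_\chi$,
and on the right by simple objects $W_j\in\cC$. On the right, however, every $W_j$ and $W_j^*$ stands
between two copies of $\one_\chi$. So only $W_j\in\cD_\chi$ contribute, and the two sums agree term by term.

\emph{Step 2. Choose one $\chi_x$ over each class $[x]$. Then the induced functor
$\bigoplus_{[x]}\ZTV^{\cD_{\chi_x}}(S^1)\to\ZCY(T^2)$ is an equivalence.}
On each summand it is fully faithful, by Step 1 for the annulus. It sends a point colored by
$W\in\cD_{\chi_x}$ to $I(W)\in\cM_x$, so different summands have orthogonal images. A simple $X\in\cM_x$
has $W=\one_{\chi_x}FX\neq0$ by (A), and is then a summand of $I(W)$.

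\emph{Step 3.} Cut $\Sigma_{g,0}$ along a circle into $\Sigma_{g,1}$ and a disk. By Steps 1 and 2 and
Theorem~\ref{t:gluing},
\[
\Sk(S^1\times\Sigma_{g,0})\cong\bigoplus_{[x]}\ZTV^{\cD_{\chi_x}}(\Sigma_{g,0}).
\]
Each $\cD_{\chi_x}$ is spherical with center $\cM_x$, so Theorem~\ref{t:TV} finishes the proof.
\end{proof}

The next lemma is the well-known modular invariance of Lagrangian algebras; we include a short proof.

\begin{lemma}\label{l:S}
For $X\in\Irr\cM_x$ we have $\sum_{Y\in\Irr\cM_x}S_{XY}n_Y=|G_x|\,n_X$.
\end{lemma}
\begin{proof}
We have $n_X=\sum_\chi m_X^\chi$, where $\chi$ lies over $x$ and $m^\chi_X=[FX:\one_\chi]$. It suffices to
treat each $m=m^\chi$. Give $\cD=\cD_\chi$ its positive spherical structure, and identify $\cM_x$ with
$\cZ(\cD)$. Let $F_\cD$ and $I_\cD$ be the forgetful and induction functors, so that
$I_\cD(\one)=\bigoplus m_YY$. By \cite[Theorem 4.1]{NS07} with $n=1$, the twist satisfies
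\[
\tr\theta_{I_\cD(W)}=\dim\cD\cdot\dim\Hom_\cD(\one,W).
\]
For $W=\one$ this reads $\sum m_Yd_Y\theta_Y=\dim\cD=\sum m_Yd_Y$. The $\theta_Y$ are roots of unity, so
$\theta_Y=1$ whenever $m_Y\neq0$. For $W=F_\cD X$ we have $I_\cD(W)\cong X\otimes I_\cD(\one)$, and the
formula reads $\theta_X\sum_YS_{XY}m_Y=|G_x|\,m_X$. Finally, $\theta_X^{-1}m_X=m_X$.
\end{proof}

\begin{theorem}\label{t:verlinde}
For every premodular $\cA$ and all $g,b\ge0$,
\[
r_\cA(g,b)=\sum_{[x]}\ \sum_{X\in\Irr\cM_x}\Bigl(\frac{|G_x|}{d_X}\Bigr)^{2g-2+b}n_X^{\,b}.
\]
\end{theorem}
\begin{proof}
Put $\lambda_X=|G_x|/d_X$. The maps $\phi_X(Y)=S_{XY}/d_X$ are the characters of the Grothendieck ring of
$\cM_x$, and since $\dim\cM_x=|G_x|^2$,
\[
\dim\Hom_{\cM_x}(\one,Y)=\sum_X\lambda_X^{-2}\phi_X(Y).
\]
On the $\cM_x$-component of $H$, $\phi_X$ takes the value $\lambda_X^2$, by orthogonality of the
$S$-matrix. On that of $L$, it takes the value $\lambda_Xn_X$, by Lemma~\ref{l:S}. Now apply
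Proposition~\ref{p:hom}.
\end{proof}

If $\cA$ is modular, there is a single term, with $d_X=1$ and $n_X=|\Irr\cA|$. This recovers
$\ZCY(\Sigma_{g,b})\simeq\cA^{\boxtimes b}$. The converse holds in a strong form.

\begin{corollary}\label{c:genus}
If $\cA$ is not modular, then $r_\cA(g+1,b)>r_\cA(g,b)$ for all $g,b$. For every $\cA$ and $b$, the ratio
$r_\cA(g+1,b)/r_\cA(g,b)$ tends to $|G|^2$ as $g\to\infty$.
\end{corollary}
\begin{proof}
All terms in Theorem~\ref{t:verlinde} are nonnegative, and $1\le\lambda_X\le|G|$. The unit object of
$\cM_1$ has $\lambda_X=|G|$ and $n_X\geq1$.
\end{proof}

\section{Minimal Extensions and the Main Formula}\label{s:main}

In this section we describe the simple objects of $\cM_x$ by projective representations, and deduce
\eqref{e:main}. The method is to apply Section~\ref{s:annulus} a second time, with $\cM_x$ as the input.

\begin{lemma}\label{l:dual}
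Let $\cM$ be modular and let $\cS\subset\cM$ be a fusion subcategory with $\cS'\subset\cS$. Restrict the
disk module $\cM$ to $\cC(\cS)$. Then $\cM$ has exactly one indecomposable summand over each block of
$\cC(\cS)$, and the functor of Lemma~\ref{l:commutant} gives a monoidal equivalence
$\cC(\cS')\simeq\End_{\cC(\cS)}(\cM)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{t:blocks}, $\cC(\cM)$ is indecomposable and its diagonal components are $\Vect$. So it is a
category of matrices of vector spaces, and its action on the indecomposable module $\cM$ is an equivalence
$\cC(\cM)\simeq\End(\cM)$. Therefore $\cZ_{\cC(\cS)}(\cC(\cM))=\End_{\cC(\cS)}(\cM)$, and
Lemma~\ref{l:commutant} gives a fully faithful monoidal functor $\cC(\cS')\to\End_{\cC(\cS)}(\cM)$.

Write the M\"uger center $\cS'$ of $\cS$ as $\Rep(\Lambda,z)$. Comparing endomorphisms of the unit objects,
the number of indecomposable summands of $\cM$ is the number of conjugacy classes $[y]$ of $\Lambda$. This
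is also the number of blocks of $\cC(\cS)$. Each block acts nontrivially, because $p_y\neq0$ in $\cC(\cM)$.
This proves the first claim.

By (B) and Theorem~\ref{t:blocks}, $\End_{\cC(\cS)}(\cM)$ is now a sum of fusion categories of
Frobenius--Perron dimensions $|\Lambda_y|$. By Lemma~\ref{l:symmetric}, so is $\cC(\cS')$. Our functor
matches the summands bijectively, is fully faithful on each, and the total dimensions agree. Hence it is
an equivalence.
\end{proof}

\begin{proposition}\label{p:minimal}
Let $\cM$ be a modular category with positive dimensions which contains $\Rep(\Lambda,z)$ as a subcategory
equal to its own centralizer. Then $\cM=\bigoplus_{[y]}p_y\cM$, the sum being over conjugacy classes of
$\Lambda$. Each $p_y\cM$ is the category of $\beta$-representations of a subgroup $K\subset\Lambda_y$ with
$K\langle z\rangle=\Lambda_y$, for some 2-cocycle $\beta$. The simple object $X$ corresponding to $\pi$ has
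\[
d_X=\frac{|\Lambda|\dim\pi}{\sqrt{|\Lambda_y|\,|K|}} .
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{l:dual} with $\cS=\cS'=\Rep(\Lambda,z)$. Then $p_y\cM$ is an indecomposable
$\Rep(\Lambda_y)$-module category. By \cite{Ost03}, it is the category of $\beta$-representations of a
subgroup $K\subset\Lambda_y$, with $\Rep(\Lambda_y)$ acting by restriction and tensor product. The lemma
also says that the functor $W\mapsto W\otimes-$, from $\Rep(\Lambda_y,z)$ to module endofunctors of
$p_y\cM$, is fully faithful. Here the module structure on $W\otimes-$ is given by the symmetry.

Let $W$ be the space of functions on $\Lambda_y/K\langle z\rangle$. Since $z$ acts trivially on $W$, its
symmetry with any object is the usual flip. Hence every $K$-invariant vector of $W$ defines a module
transformation $\id\to W\otimes-$, and so is $\Lambda_y$-invariant. Applying this to the indicator function
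of the trivial coset gives $K\langle z\rangle=\Lambda_y$.

Let $U$ be the regular representation of $\Lambda$. Then $U\otimes\pi$ is a sum of $[\Lambda:K]\dim\pi$
copies of the regular $\beta$-representation of $K$. Taking dimensions in $\cM$, we see that $d_X/\dim\pi$
is constant on $p_y\cM$. Next, $\tau=(\dim\cM)^{-1}\sum_Xd_X^2\phi_X$, and $p_y$ acts on $X$ by
$\phi_X(p_y)$. As $\dim\cM=|\Lambda|^2$ by (C), Lemma~\ref{l:symmetric} gives
\[
\sum_{X\in\Irr p_y\cM}d_X^2=|\Lambda|^2\,\tau(p_y)=|\Lambda|^2/|\Lambda_y| .
\]
Together with $\sum_\pi(\dim\pi)^2=|K|$, this determines the constant.
\end{proof}

By Theorem~\ref{t:blocks}, the proposition applies to $\cM=\cM_x$ and $\Lambda=G_x$. For $y\in G_x$, let
$K_{x,y}\subset G_{x,y}$ and $\beta_{x,y}$ be the resulting subgroup and cocycle. Let $V_{x,y}$ be the
component of $L=I(\one)$ in $p_y\cM_x$, viewed as a $\beta_{x,y}$-representation of $K_{x,y}$.

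\begin{theorem}\label{t:main}
Let $\cA$ be any premodular category, with M\"uger center $\Rep(G,z)$. Then
$K_{x,y}\langle z\rangle=G_{x,y}$ for every commuting pair $x,y$. For all $g,b\ge0$, the category
$\ZCY(\Sigma_{g,b})\simeq\int_{\Sigma_{g,b}}\cA$ is equivalent to a direct sum of
\[
\sum_{[x,y]}\ \sum_{\pi}
\left(\frac{\sqrt{|G_{x,y}|\,|K_{x,y}|}}{\dim\pi}\right)^{2g-2+b}[V_{x,y}:\pi]^{\,b}
\]
copies of $\Vect$, where $\pi$ runs over the irreducible $\beta_{x,y}$-representations of $K_{x,y}$.
\end{theorem}
\begin{proof}
Substitute Proposition~\ref{p:minimal} into Theorem~\ref{t:verlinde}, and note that
$n_X=[L:X]=[V_{x,y}:\pi]$.
\end{proof}

Recall that a minimal modular extension of $\cA$ is a modular category containing $\cA$ in which the
centralizer of $\cA$ is $\cE$.

\begin{corollary}\label{c:bound}
For every premodular $\cA$,
\[
r_\cA(g,0)\le\frac{|\Hom(\pi_1(\Sigma_{g,0}\times T^2),G)|}{|G|}.
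\]
Equality holds if $\cA$ has a minimal modular extension. In that case $\int_\Sigma\cA\simeq\int_\Sigma\cE$
for every closed surface $\Sigma$.
\end{corollary}
\begin{proof}
For a finite group $K$ put $N(K)=|\Hom(\pi_1(\Sigma_{g,0}),K)|/|K|$. The right side equals
$\sum_{[x,y]}N(G_{x,y})$. The values of a class in $H^2(K,\kk^\times)$ are roots of unity, so by (D) the
term $[x,y]$ in Theorem~\ref{t:main} is at most $[G_{x,y}:K_{x,y}]^{g-1}N(K_{x,y})$. If the index is $2$,
then $G_{x,y}=K_{x,y}\times\langle z\rangle$ and $N(G_{x,y})=2^{2g-1}N(K_{x,y})$. In both cases the term is
at most $N(G_{x,y})$.

If $\cM$ is a minimal modular extension, apply Lemma~\ref{l:dual} with $\cS=\cA$. By (B) and
Lemma~\ref{l:symmetric}, $\cZ(\cC)$ is monoidally equivalent to $\bigoplus_{[x]}\cZ(\Rep G_x)$. The simple
objects of $\cZ(\Rep G_x)$ have dimensions $[G_x:G_{x,y}]\dim\pi$, where $[y]$ is a class of $G_x$ and
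$\pi\in\Irr\Rep G_{x,y}$. So Theorem~\ref{t:verlinde} and (D) give equality. This applies to $\cE$ itself,
which has the minimal modular extension $\cZ(\cE)$.
\end{proof}

\section{Crane--Yetter and Dijkgraaf--Witten Theory}\label{s:tannakian}

In this section we assume $z=1$ and identify the data in Theorem~\ref{t:main}. By \cite[Section 4]{DGNO},
$\cA=\cB^G$ for a nondegenerate braided fusion category $\cB$ with a braided action $s\mapsto T_s$ of $G$.
So an object of $\cA$ is an object $X\in\cB$ with compatible isomorphisms $u_s\colon T_sX\to X$. The
forgetful functor $\cA\to\cB$ is dominant. The subcategory $\cE$ consists of the multiples $U$ of
$\one\in\cB$, with $u_s=s_U$.

By \cite[Theorem 1.1 and Section 8]{ENO10}, the action corresponds to a monoidal functor from $G$ to the
categorical group of invertible $\cB$-module categories. This gives indecomposable module categories
$\cB_s$, the \emph{twisted sectors}, with $\cB_1=\cB$. It also gives products
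$\cB_s\times\cB_t\to\cB_{st}$ and associativity isomorphisms $a$. On objects of degrees $s,t,u,v$, the
pentagon holds up to a scalar:
\[
(1\otimes a)\,a\,(a\otimes1)=\omega(s,t,u,v)\,a\,a .
\]
Here $\omega$ is a normalized 4-cocycle, and its class is the obstruction $O_4$ of \cite{ENO10}.

When $\omega=1$, the sum $\bigoplus\cB_s$ is a braided $G$-crossed category. The next proposition says how
much of this structure survives in general. It is proved in the Appendix.

\begin{proposition}\label{p:crossed}
The action and braiding of $\cB$ extend to equivalences $T_s\colon\cB_x\to\cB_{sxs^{-1}}$ and natural
isomorphisms
\[
c_{Y,M}\colon YM\to T_s(M)Y\quad(Y\in\cB_s),\qquad
\gamma_{s,t}\colon T_sT_t\to T_{st},\qquad
\mu_s\colon T_s(MM')\to T_s(M)T_s(M'),
\]
the last being defined when $M$ or $M'$ lies in $\cB$. They have the following properties.
\begin{enumerate}
\item On tuples of objects of which at most one lies outside $\cB$, both hexagon axioms hold, $(T_s,\mu_s)$
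is monoidal and preserves $c$, and $\gamma_{s,t}$ is monoidal.
\item For $s,t,u\in G_x$, we have on $\cB_x$
\[
\iota_x\omega(s,t,u)\,\gamma_{st,u}\circ(\gamma_{s,t}T_u)=\gamma_{s,tu}\circ T_s(\gamma_{t,u}).
\]
\end{enumerate}
\end{proposition}

By (2), the functors $T_s$ define an action of the pointed fusion category
$\mathcal{P}_x=\Vect_{G_x}^{\iota_x\omega}$ on $\cB_x$. Recall that the simple objects of
$\cZ(\mathcal{P}_x)$ are the pairs $([y],\pi)$, where $[y]$ is a class of $G_x$ and $\pi$ is an irreducible
$\iota_y\iota_x\omega$-representation of $G_{x,y}$. Here $\pi$ is the component of degree $y$, and the
object has dimension $[G_x:G_{x,y}]\dim\pi$. Conjugation by the functors $T_s$ gives a half-braiding on the
$G_x$-graded space
\[
\mathcal{V}_x=\bigoplus_{y\in G_x}\Nat(T_y|_{\cB_x},\id_{\cB_x}).
\]
Its component of degree $y$ is thus an $\iota_y\iota_x\omega$-representation of $G_{x,y}$. The dimension of
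this component is the number of simple objects of $\cB_x$ fixed by $T_y$.

\begin{theorem}\label{t:tannakian}
Let $z=1$. There is a monoidal equivalence
\[
\cC\simeq\bigoplus_{[x]}\End_{\mathcal{P}_x}(\cB_x),
\]
and formula \eqref{e:main} holds with
\[
K_{x,y}=G_{x,y},\qquad\beta_{x,y}=\iota_y\iota_x\omega,\qquad V_{x,y}=\Nat(T_y|_{\cB_x},\id_{\cB_x}).
\]
In particular,
\begin{equation}\label{e:DW}
r_\cA(g,0)=\frac1{|G|}\sum_{\rho\colon\pi_1(\Sigma_{g,0}\times T^2)\to G}
\langle\rho^*\omega,[\Sigma_{g,0}\times T^2]\rangle .
\end{equation}
\end{theorem}
\begin{proof}
For $U\in\cA$ and $M\in\cB_x$ put $\kappa_{M,U}=(u_x\otimes1)c_{M,U}$. By
Proposition~\ref{p:crossed}(1), the hypotheses of Lemma~\ref{l:module} hold, so $\cB_x$ is a $\cC$-module
category. It is indecomposable because $\cA\to\cB$ is dominant. For $U\in\cE$ we have
$\kappa_{M,U}c_{U,M}=x_U\otimes1$, so $[U]$ acts by the scalar $\Phi_x[U]$. Hence $\cB_x$ is a module over
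the block $\cC_x$.

For $s\in G_x$, equip $T_s$ with the $\cA$-module structure
$(u_s\otimes1)\mu_s\colon T_s(XM)\to XT_s(M)$. We check that it is a $\cC$-module structure. The functor
$T_s$ preserves $c$. It preserves $\kappa$ as well, because on $U\in\cA$
\[
u_s\,T_s(u_x)=u_{sx}\gamma_{s,x},\qquad u_x\,T_x(u_s)=u_{xs}\gamma_{x,s},\qquad sx=xs.
\]
The other ingredients of \eqref{e:action} are $\varphi$ and the duality morphisms. These are morphisms of
$\cA$, so they commute with $u_s$. Thus $T_s$ is a $\cC$-module functor. Each $\gamma_{s,t}$ is a module
transformation, since it is monoidal and $u_{st}\gamma_{s,t}=u_sT_s(u_t)$. By
Proposition~\ref{p:crossed}(2), we obtain a monoidal functor
\[
T\colon\mathcal{P}_x\to\End_{\cC_x}(\cB_x).
\]

Suppose $\eta\colon T_s\to\id$ is an isomorphism of module functors. Compatibility with the action of
$U\in\cE$ says that $s_U\otimes\eta_M=1_U\otimes\eta_M$, so $s=1$. Hence the $T_s$ are pairwise
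non-isomorphic invertible objects, and $T$ is fully faithful. By (B) and Theorem~\ref{t:blocks}, its target
is a fusion category of Frobenius--Perron dimension $|G_x|$. So $T$ is an equivalence.

Now (B) gives $\cC_x\simeq\End_{\mathcal{P}_x}(\cB_x)$ and a monoidal equivalence
$\cM_x\simeq\cZ(\mathcal{P}_x)$. Under these, $FX$ is the $\mathcal{P}_x$-module functor $T(X)$. A natural
transformation $T(X)\to\id$ is the same as a graded linear map $X\to\mathcal{V}_x$, and it is a module
transformation exactly when this map commutes with the half-braidings. Therefore
\[
n_X=\dim\Hom_{\cZ(\mathcal{P}_x)}(X,\mathcal{V}_x)=[\Nat(T_y|_{\cB_x},\id):\pi]\qquad\text{for }X=([y],\pi).
\]
Since $|G_x|/d_X=|G_{x,y}|/\dim\pi$, Theorem~\ref{t:verlinde} gives \eqref{e:main} with the stated data.

For $b=0$, apply (D) to each $G_{x,y}$. A homomorphism $\pi_1(\Sigma_{g,0}\times T^2)\to G$ is a commuting
pair $x,y$ together with a homomorphism $\pi_1(\Sigma_{g,0})\to G_{x,y}$. By the shuffle formula for the
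cross product, $\omega$ evaluates on $\Sigma_{g,0}\times T^2$ as $\iota_y\iota_x\omega$ evaluates on
$\Sigma_{g,0}$, for one of the two orientations. The orientation does not affect the sum, since $T^2$ has
an orientation-reversing diffeomorphism. This gives \eqref{e:DW}.
\end{proof}

\section{Examples and Computations}\label{s:examples}

In this section we work out one family with $z\neq1$ and one with $z=1$.

\begin{example}
Let $\cA$ be slightly degenerate, so that $G=\langle z\rangle$ has order $2$. The transparent fermion $f$
fixes no simple object \cite[Proposition 2.6]{ENO11}; write $|\Irr\cA|=2n$. We claim that there is an
integer $0\le q\le n$ such that
\[
r_\cA(g,0)=2^{2g+1},\qquad
r_\cA(g,b)=2^{2g-2+b}\bigl(3n^b+q^b+(n-q)^b\bigr)\quad(b\ge1).
\]
Since $r_\cA(0,2)=|\Irr\cZ(\cA)|$, the ranks of $\cA$ and $\cZ(\cA)$ then determine $\ZCY$ of every surface.

There are two blocks, and each $\cD_\chi$ has Frobenius--Perron dimension $2$, hence is pointed. Its center
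contains a fermion, so it is $\cZ(\Vect_{\ZZ/2})$, with invertible simple objects $\one,e,m,f$. Each
$I(\one_\chi)$ is $\one\oplus e$ or $\one\oplus m$, and Theorem~\ref{t:KT} gives
$\dim\Hom(I(\one_\chi),I(\one_\psi))=|\Irr\cC_{\chi\psi}|$.

Consider the block which acts on the disk module $\cA$. By (B), its dual category has dimension $2$. By
Lemma~\ref{l:commutant} this dual contains the functor $f\otimes-$, which acts freely on simple objects. So
$\cA$ is a free module of rank $n$ over the dual, and the block consists of $n\times n$ matrices with
entries in a category of rank $2$. Its $n$ objects $I(\one_\chi)$ are therefore all isomorphic, and it
contributes $n\one\oplus ne$ to $L$, up to renaming. The other block contains the remaining $n$ objects
$\one_\chi$, and contributes $n\one\oplus qe\oplus(n-q)m$ for some $q$. The claim follows from
Theorem~\ref{t:verlinde}.
\end{example}

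\begin{example}\label{x:det}
Let $p$ be a prime and $\zeta$ a primitive $p$-th root of unity. Let $\cB$ be the category of
$(\ZZ/p)^2$-graded vector spaces with trivial associator and braiding $c(v,w)=\zeta^{v_1w_2}$. It is
nondegenerate. Let $G=(\ZZ/p)^4$, and consider the 2-cocycle
\[
\ell(s,t)=(s_1t_2,\ s_3t_4)
\]
with values in the invertible objects of $\cB$. It defines a monoidal functor from $G$ to invertible
$\cB$-module categories, with $\cB_s=\cB$ for all $s$ and with product $X\otimes Y\otimes\ell(s,t)$ on
$\cB_s\times\cB_t$. So it defines a braided action of $G$. Let $\cA=\cB^G$, with its positive spherical
structure. Then $\dim\cA=p^6$, the M\"uger center is $\Rep G$ with trivial twist, and the modularization
is $\cB$.

The associator braids $\ell(s,t)$ past the third factor. Expanding the pentagon and using the cocycle
identity for $\ell$, we get
\[
\omega(s,t,u,v)=c\bigl(\ell(s,t),\ell(u,v)\bigr)^{-1}=\zeta^{-s_1t_2u_3v_4}.
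\]
This is an instance of the Pontryagin--Whitehead formula of \cite[Section 8]{ENO10}; gauge theories with
such cocycles were studied in \cite{WW15}. The commutator $\beta_{x,y}(s,t)/\beta_{x,y}(t,s)$ is the
antisymmetrization of $\omega$, namely $\zeta^{\pm\det(x,y,s,t)}$. Using the inverse braiding in the
associator changes at most this sign.

If $x,y$ are linearly dependent, there are $p^4$ irreducible $\beta_{x,y}$-representations, each of
dimension $1$. If they are independent, the radical of the commutator is their span, so there are $p^2$ of
them, each of dimension $p$. There are $(p^4-1)(p^4-p)$ independent pairs. Theorem~\ref{t:tannakian} gives
\[
r_\cA(g,0)=(p^5+p^4-p)\,p^{8g-4}+(p^4-1)(p^4-p)\,p^{6g-4}.
\]
For $g\ge1$ this is strictly less than $r_\cE(g,0)=p^{8g+4}$. For $p=2$, the torus category of $\cA$ has
$1576$ simple objects, while that of its M\"uger center has $4096$.
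\end{example}

B\"arenz and Barrett conjectured that the Crane--Yetter invariant of closed 4-manifolds attached to a
modularizable category is the product of the invariants attached to its M\"uger center and to its
modularization \cite[Conjecture 8.1]{BB18}.

\begin{corollary}\label{c:BB}
This conjecture fails on $T^4$ for the categories of Example~\ref{x:det}.
\end{corollary}
\begin{proof}
The Crane--Yetter invariant extends to a TQFT whose state spaces are the skein modules \cite{Tha21}. By
\eqref{e:rank}, its value on $T^4$ is $\dim\Sk(T^3)=r_\cA(1,0)$. But $r_\cB(1,0)=1$ and
$r_\cA(1,0)<r_\cE(1,0)$. The normalization used in \cite{BB18} differs by the factor
$(\dim\cA)^{1-\chi(T^4)}$, which does not affect the comparison, as $\dim\cA=\dim\cE\cdot\dim\cB$.
\end{proof}

\section{Appendix: Twisted Sectors with Nontrivial Obstruction}

This appendix proves Proposition~\ref{p:crossed}. We use the standard device of passing to a finite cover
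of $G$ on which $\omega$ becomes trivial.

We first recall the unobstructed case \cite[Theorem 7.12 and its proof]{ENO10}. If the pentagon holds, then
$\bigoplus\cB_s$ is a braided crossed category, and its crossed action extends the given action on $\cB$.
The structure is obtained as follows. Right multiplication by $\cB_x$ and left multiplication by
$\cB_{sxs^{-1}}$ both give equivalences onto the category of $\cB$-module functors $\cB_s\to\cB_{sx}$. One
defines $T_s$ and $c$ by an isomorphism of module functors $-\otimes M\cong T_s(M)\otimes-$. This uses only
associators with an entry in $\cB$. Then $\mu$ and $\gamma$ are determined by the two hexagon axioms. The
one for $\gamma$ reads, for $X\in\cB_s$ and $Y\in\cB_t$,
\begin{equation}\label{e:hexagon}
c_{XY,M}=(\gamma_{s,t}\otimes1)\,a_{T_sT_tM,X,Y}\,(c_{X,T_tM}\otimes1)\,a_{X,T_tM,Y}^{-1}\,
(1\otimes c_{Y,M})\,a_{X,Y,M}.
\end{equation}

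\begin{proof}[Proof of Proposition~\ref{p:crossed}]
The class of $\omega$ comes from $H^4$ with coefficients in a finite group of roots of unity. Shifting
dimension twice, it is the image under connecting maps of a class in $H^2(G,N)$, for a finite $G$-module
$N$. Let $\widetilde G\to G$ be the finite extension defined by that class. The class inflates to zero on
$\widetilde G$, and inflation commutes with connecting maps. So the pullback of $\omega$ is $\delta\nu$ for
a normalized 3-cochain $\nu$ on $\widetilde G$.

Pull the categories $\cB_s$ and their products back to $\widetilde G$, and use the associator
$\nu^{-1}a$. The pentagon now holds, so we get a braided $\widetilde G$-crossed category, with structure
$(T,c,\tilde\mu,\tilde\gamma)$. As $\nu$ is normalized, associators with an entry in $\cB$ are unchanged.
So $T$ and $c$ may be chosen to depend only on the images of the degrees in $G$.

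Define $\mu$ and $\gamma$ by the hexagons with the original associator $a$; they too depend only on images
in $G$. We have $\tilde\mu=\mu$ whenever one argument is in $\cB$, since that argument enters all three
associators of the hexagon. Write ${}^sx=sxs^{-1}$. On objects of degree $x\in\widetilde G$,
\eqref{e:hexagon} gives
\[
\tilde\gamma_{s,t}=\nu_x(s,t)\,\gamma_{s,t},\qquad
\nu_x(s,t)=\frac{\nu(s,t,x)\,\nu({}^{st}x,s,t)}{\nu(s,{}^tx,t)} .
\]
Note that $\nu_x(s,t)=1$ if any of $s,t,x$ is trivial. Hence the axioms listed in (1) either do not involve
$\nu$, or (for monoidality of $\gamma$) involve the same scalar $\nu_x(s,t)$ on both sides. This proves (1).

Associativity of $\tilde\gamma$ in degree $x$ says that
\[
\gamma_{st,u}\circ(\gamma_{s,t}T_u)
=\frac{\nu_x(t,u)\,\nu_x(s,tu)}{\nu_x(st,u)\,\nu_{{}^ux}(s,t)}\ \gamma_{s,tu}\circ T_s(\gamma_{t,u}).
\]
The scalar equals
\[
\frac{\delta\nu(s,t,u,x)\ \delta\nu(s,{}^{tu}x,t,u)}{\delta\nu(s,t,{}^ux,u)\ \delta\nu({}^{stu}x,s,t,u)} .
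\]
Indeed, among the twenty factors of the latter expression, $\nu(s,t,u)$, $\nu(s,t,ux)$,
$\nu(s,t\cdot{}^ux,u)$ and $\nu(s\cdot{}^{tu}x,t,u)$ each occur twice with opposite exponents, and the
remaining twelve are those of the former. If the images of $s,t,u$ in $G$ commute with the image of $x$,
this scalar is $\iota_x\omega(s,t,u)^{-1}$. This proves (2).
\end{proof}

\begin{thebibliography}{ENO05}

\bibitem[AF15]{AF15} D. Ayala, J. Francis, \emph{Factorization homology of topological manifolds}, J. Topol. 8 (2015).
\bibitem[Bal10]{Bal10} B. Balsam, \emph{Turaev--Viro invariants as an extended TQFT II}, arXiv:1010.1222.
\bibitem[BB18]{BB18} M. B\"arenz, J. Barrett, \emph{Dichromatic state sum models for four-manifolds from pivotal functors}, Comm. Math. Phys. 360 (2018).
\bibitem[BBJ1]{BBJ1} D. Ben-Zvi, A. Brochier, D. Jordan, \emph{Integrating quantum groups over surfaces}, J. Topol. 11 (2018).
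\bibitem[BBJ2]{BBJ2} D. Ben-Zvi, A. Brochier, D. Jordan, \emph{Quantum character varieties and braided module categories}, Selecta Math. 24 (2018).
\bibitem[Bre26]{Bre26} L. H. Brewis, \emph{Torsion, quadratic refinements and covers in four-dimensional gauge theory II}, arXiv:2612.04424.
\bibitem[BJSS]{BJSS} A. Brochier, D. Jordan, P. Safronov, N. Snyder, \emph{Invertible braided tensor categories}, Algebr. Geom. Topol. 21 (2021).
\bibitem[BH24]{BH24} J. Brown, B. Ha\"ioun, \emph{Skein categories in non-semisimple settings}, arXiv:2406.08956.
\bibitem[Coo19]{Coo19} J. Cooke, \emph{Excision of skein categories and factorisation homology}, arXiv:1910.02630.
\bibitem[Dec22]{Dec22} T. D\'ecoppet, \emph{Drinfeld centers and Morita equivalence classes of fusion 2-categories}, arXiv:2211.04917.
\bibitem[Dec25]{Dec25} T. D\'ecoppet, \emph{Relative invertibility and full dualizability of finite braided tensor categories}, arXiv:2506.16241.
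\bibitem[Del02]{Del02} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).
\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, \emph{On braided fusion categories I}, Selecta Math. 16 (2010).
\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, AMS, 2015.
\bibitem[ENO05]{ENO05} P. Etingof, D. Nikshych, V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).
\bibitem[ENO10]{ENO10} P. Etingof, D. Nikshych, V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010).
\bibitem[ENO11]{ENO11} P. Etingof, D. Nikshych, V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011).
\bibitem[Guu21]{Guu21} J.-C. Guu, \emph{Categorical center of higher genera and 4D factorization homology}, arXiv:2107.05914.
\bibitem[JF22]{JF22} T. Johnson-Freyd, \emph{On the classification of topological orders}, Comm. Math. Phys. 393 (2022).
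\bibitem[JFR]{JFR} T. Johnson-Freyd, D. Reutter, \emph{Minimal nondegenerate extensions}, arXiv:2105.15167.
\bibitem[Kin24]{Kin24} P. Kinnear, \emph{Non-semisimple Crane--Yetter theory varying over the character stack}, arXiv:2404.19667.
\bibitem[Kir11]{Kir11} A. Kirillov, Jr., \emph{String-net model of Turaev--Viro invariants}, arXiv:1106.6033.
\bibitem[KT]{KT} A. Kirillov, Jr., Y. H. Tham, \emph{Factorization homology and 4D TQFT}, Quantum Topol. 13 (2022), 1--54.
\bibitem[KTZ20]{KTZ20} L. Kong, Y. Tian, S. Zhou, \emph{The center of monoidal 2-categories in 3+1D Dijkgraaf--Witten theory}, Adv. Math. 360 (2020).
\bibitem[KZ18]{KZ18} L. Kong, H. Zheng, \emph{The center functor is fully faithful}, Adv. Math. 339 (2018).
\bibitem[LKW18]{LKW18} T. Lan, L. Kong, X.-G. Wen, \emph{Classification of (3+1)D bosonic topological orders: the case when pointlike excitations are all bosons}, Phys. Rev. X 8 (2018).
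\bibitem[LW19]{LW19} T. Lan, X.-G. Wen, \emph{Classification of 3+1D bosonic topological orders (II): the case when some pointlike excitations are fermions}, Phys. Rev. X 9 (2019).
\bibitem[NS07]{NS07} S.-H. Ng, P. Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007).
\bibitem[Ost03]{Ost03} V. Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups 8 (2003).
\bibitem[RST]{RST} I. Runkel, C. Schweigert, Y. H. Tham, \emph{Excision for spaces of admissible skeins}, arXiv:2407.09302.
\bibitem[Tha20]{Tha20} Y. H. Tham, \emph{Reduced tensor product on the Drinfeld center}, arXiv:2004.09611.
\bibitem[Tha21]{Tha21} Y. H. Tham, \emph{On the category of boundary values in the extended Crane--Yetter TQFT}, Ph.D. thesis, arXiv:2108.13467.
\bibitem[Tur07]{Tur07} V. Turaev, \emph{Dijkgraaf--Witten invariants of surfaces and projective representations of groups}, J. Geom. Phys. 57 (2007).
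\bibitem[TV17]{TV17} V. Turaev, A. Virelizier, \emph{Monoidal categories and topological field theory}, Birkh\"auser, 2017.
\bibitem[Wal06]{Wal06} K. Walker, \emph{TQFTs}, unpublished notes, 2006.
\bibitem[WW15]{WW15} J. Wang, X.-G. Wen, \emph{Non-Abelian string and particle braiding in topological order}, Phys. Rev. B 91 (2015).
\bibitem[WC17]{WC17} Z. Wang, X. Chen, \emph{Twisted gauge theories in three-dimensional Walker--Wang models}, Phys. Rev. B 95 (2017).
\bibitem[Was20]{Was20} T. Wasserman, \emph{The symmetric tensor product on the Drinfeld centre of a symmetric fusion category}, J. Pure Appl. Algebra 224 (2020).

\end{thebibliography}

\end{document}
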